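\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\e}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}{\operatorname{Geo}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{How Small is the World of a Random Surfer?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic value of the diameter of the random-surfer Webgraph model for every out-degree $d\ge2$ and every stopping probability $p\in(0,1]$. It is a constant times $\log\log n$ if $p<(2+\sqrt2)/4$, and a constant times $\log n$ otherwise, and we give both constants explicitly. We also find the asymptotic diameter of the PageRank-based selection model. This solves a problem of Mehrabian and Wormald, who proved logarithmic upper bounds for these models.
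\end{abstract}

\section{Introduction}

Short distances are a well-known feature of the Web, and a basic test for a model of the Webgraph is how its diameter grows with the number $n$ of vertices. In the preferential attachment model of Barab\'asi and Albert~\cite{BA}, each new vertex links to $d$ old ones, chosen according to their degrees. Pandurangan, Raghavan and Upfal~\cite{PRU} proposed to choose them according to PageRank. In the \emph{random-surfer model} of Blum, Chan and Rwebangira~\cite{BCR}, each link is found by a walk that starts at a uniformly random vertex and stops with probability $p$ before each step. Chebolu and Melsted~\cite{CM} showed that this rule is the same as choosing by PageRank.

For preferential attachment with $d\ge2$ the diameter is well understood. Suppose that vertices are chosen in proportion to their degree plus $\delta$. Its asymptotic value was found by Bollob\'as and Riordan~\cite{BR} for $\delta=0$, by Caravenna, Garavaglia and van der Hofstad~\cite{CGH} for $\delta<0$, and by Du, Gong, Li and Zhu~\cite{DGLZ}, building on van der Hofstad and Zhu~\cite{HZ}, for $\delta>0$. The respective orders are $\log n/\log\log n$, $\log\log n$ and $\log n$.

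Less is known for random surfers. Mehrabian and Wormald~\cite{MW} proved that the diameter is at most $8e^p(\log n)/p$ \emph{asymptotically almost surely} (a.a.s.), that is, with probability $1-o(1)$. Mehrabian~\cite{Me} proved the bound $18(\log n)/p$ for a wider class of models. For $d=1$, when the graph is a tree, close bounds for the height were given in~\cite{MW}, and Banerjee, Bhamidi and Huang~\cite{BBH} later obtained its asymptotics. For $d\ge2$, Mehrabian and Wormald asked for the asymptotic value of the diameter, and remarked that its order might be $\log n/\log\log n$. As far as we know, even the order has remained open for every $p<1$.

We answer their question for all $d\ge2$ and all $p$. The order is $\log\log n$ below $p_c=(2+\sqrt2)/4\approx0.854$, and it is $\log n$ at and above $p_c$. In particular, the order $\log n/\log\log n$ never occurs. The proofs allow a general law for the length of the walk, so they also cover the PageRank-based selection model.

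\subsection{Approach and outline}

The attraction of a vertex depends on the whole graph above it, and the P\'olya urn representation used for preferential attachment is not available. We describe each edge by a \emph{run}, which is a decreasing sequence of uniformly chosen vertices together with a stack of pending instructions. For $d=1$, the length of the stack is essentially the random walk that appears in~\cite{MW,BBH}. Different edges are dependent only when their runs meet.

Runs of nearby edges of a path meet with non-negligible probability, and this changes the exponential growth rate $\nu$ of the number of paths. Our main task is to control these meetings. We enumerate exactly the ways in which the runs of a path can form a tree, which gives a formula for $\nu$. We then show that a.a.s.\ every relevant path breaks into few pieces of this kind.

Several parts of the strategy come from work on preferential attachment. In the doubly logarithmic regime we follow the plan of~\cite{CGH}: sparse neighbourhoods and truncated path counting (as in~\cite{DMM}) give the lower bound, and a layered core (as in~\cite{DHH}) gives the upper bound. In the logarithmic regime, path counting by means of an operator was used in~\cite{HZ}. The use of late vertices to pass from typical distances to the diameter is from~\cite{DGLZ}.

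Section~\ref{sec:def} states the results, and Section~\ref{sec:runs} introduces runs. Section~\ref{sec:count} contains the enumeration. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, and Section~\ref{sec:conclude} lists some open questions. Two routine proofs are deferred to the appendix.

\section{Definitions and main results}
\label{sec:def}

Logarithms are natural unless a base is shown, and $[x]$ is the set of positive integers not exceeding $x$. Paths and distances ignore edge directions unless we say otherwise. For $p\in(0,1]$ we put $q=1-p$ and $\p{\geo(p)=k}=pq^k$ for $k\ge0$.

\begin{definition}[$X$-surfer graph]
Let $d$ be a positive integer and let $X$ be a random non-negative integer. The graph $G_1$ consists of the root $1$ with $d$ loops. To obtain $G_v$ from $G_{v-1}$, add the vertex $v$ and $d$ edges directed out of it. Their heads are chosen independently. Each is the last vertex of a simple directed random walk in $G_{v-1}$, which starts at a uniformly random vertex and whose length is a fresh copy of $X$.
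\end{definition}

The \emph{random-surfer Webgraph model} is the case $X=\geo(p)$. Our main result for it is as follows.

\begin{theorem}
\label{thm:surfer}
Let $d\ge2$, $p\in(0,1]$ and $p_c=(2+\sqrt2)/4$. A.a.s.\ the diameter of the random-surfer Webgraph model is asymptotic to
\[
\begin{cases}
\dfrac{2}{\log d}\,\log\log n & \text{if } 0<p\le 1/2,\\[3mm]
\left(\dfrac{2}{\log d}+\dfrac{4}{\log\big(4pq/(2p-1)^2\big)}\right)\log\log n & \text{if } 1/2<p<p_c,\\[4mm]
\dfrac{\log n}{\log\nu} & \text{if } p_c\le p\le1.
\end{cases}
\]
Here, with $s_p=2/(1+\sqrt{1-8pq})$ and $y=qs_p$, the number $\nu$ is the unique solution in $(1,\infty)$ of
\[
\nu=2ps_p\left(d+(d-1)B+\sqrt{\frac{d(d-1)\big(d+2dB+(d-1)B^2\big)}{d-y^2}}\right),\quad B=\frac{y}{\nu-y}.
\]
\end{theorem}

For example, if $d=2$ then $\nu\approx11.97$ at $p=p_c$, and $\nu=4+2\sqrt2$ at $p=1$.

We deduce Theorem~\ref{thm:surfer} from a result for general $X$. Define
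\[
\varphi(s)=\e{s^{X-1}},\qquad \gamma=\inf_{s\ge1}\varphi(s)\in[0,1].
\]
This kind of constant governs the degrees in the tree case~\cite{BBH}. Let $X_1,X_2,\dots$ be independent copies of $X$, let $H_m=1+\sum_{i\le m}(X_i-1)$, and let $\tau$ be the first $m$ with $H_m=0$. For integers $h,j\ge0$ and real $\xi>1$, put
\[
\mu_h=\sum_{m\ge1}2^m\,\p{\tau\ge m,\ H_m=h},\qquad g_j=g_j(\xi)=\sum_{h\ge1}\mu_{j+h}\,\xi^{-h},
\]
and
\[
\Psi(\xi)=d\mu_0+(d-1)g_0+\bigg((d-1)\sum_{j\ge0}d^{-j}\big(d\mu_j^2+2d\mu_jg_j+(d-1)g_j^2\big)\bigg)^{1/2}.
\]
The next lemma is proved in the appendix.

\begin{lemma}
\label{lem:mu}
(a) Suppose that $\varphi(s)\le1/2$ for some $s\ge1$. Then $\tau$ is almost surely finite, the sequence $(\mu_h)$ is bounded, and there is a unique $\nu>1$ with $\Psi(\nu)=\nu$. Moreover $\nu\ge2d$, and $\Psi(\xi)<\xi$ if and only if $\xi>\nu$.

(b) If $X=\geo(p)$ and $p\ge p_c$, then $\mu_h=2ps_p(qs_p)^h$.
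\end{lemma}

\begin{theorem}
\label{thm:general}
Let $d\ge2$ and $\p{X=0}>0$. A.a.s.\ the diameter of the $X$-surfer graph $G_n$ is asymptotic to
\begin{itemize}
\item[(a)] $\dfrac{2}{\log d}\log\log n$, if $\gamma=1$;
\item[(b)] $\left(\dfrac{2}{\log d}+\dfrac{4}{\log(\gamma/(1-\gamma))}\right)\log\log n$, if $1/2<\gamma<1$;
\item[(c)] $\dfrac{\log n}{\log\nu}$, if $\varphi(s)\le1/2$ for some $s\ge1$.
\end{itemize}
\end{theorem}

If $\p{X\ge2}>0$ then the infimum defining $\gamma$ is attained, and otherwise $\gamma=\p{X=1}$. So exactly one law with $\p{X=0}>0$ falls outside these cases, namely the uniform law on $\{0,1\}$. It gives a version of the Barab\'asi--Albert model.

For $X=\geo(p)$ we have $\varphi(s)=p/(s(1-qs))$ when $qs<1$. Thus $\gamma=1$ for $p\le1/2$ and $\gamma=4pq$ for $p\ge1/2$, and case (c) applies precisely when $p\ge p_c$. In that case Lemma~\ref{lem:mu}(b) gives $g_j(\nu)=B\mu_j$, and Theorem~\ref{thm:surfer} follows.

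In the \emph{PageRank-based selection model}~\cite{PRU}, each head is uniform with probability $\beta$, and is otherwise drawn from the PageRank distribution with jump probability $p$. By~\cite[Lemma~9]{MW}, this is the $X$-surfer graph in which $X$ is $0$ with probability $\beta$ and is $\geo(p)$ otherwise.

\begin{corollary}
For all $d\ge2$, $p\in(0,1]$ and $\beta\in[0,1]$, the asymptotic diameter of the PageRank-based selection model is given by Theorem~\ref{thm:general} for this choice of $X$.
\end{corollary}

The formulas can be checked against known results. If $X$ is Bernoulli with mean $r$, the model is a version of preferential attachment with $\delta=d(1-2r)/r$. For $r>1/2$, case (b) gives the constant of~\cite{CGH}. For $0<r<1/2$ we have $\mu_0=2(d+\delta)/\delta$, $\mu_1=2d/\delta$ and $\mu_h=0$ for $h\ge2$. Solving $\Psi(\nu)=\nu$ then gives
\[
\nu=\frac{2d(d+\delta)+2\sqrt{d(d-1)(d+\delta)(d+\delta+1)}}{\delta},
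\]
which is the constant of~\cite{HZ,DGLZ}.

From now on $d\ge2$ and $X$ are fixed, $n$ is large, and
\[
\ell=\log n,\qquad \zeta=\p{X=0}>0.
\]
Besides standard concentration inequalities, we use two classical facts. The first is Chernoff's theorem (see~\cite[Corollary~2.2.19]{DZ}), which needs no moment assumption and gives
\begin{equation}
\label{eq:chernoff}
\lim_{j\to\infty}\p{X_1+\dots+X_j\ge j}^{1/j}=\gamma.
\end{equation}
The second is Hardy's inequality~\cite[Theorems~326 and~327]{HLP}. It says that the $n\times n$ matrix $M$ and the operator $\mathcal H$ on $L^2(0,1)$ given by
\[
M(a,b)=\begin{cases}1/(a-1)&\text{if } b<a,\\0&\text{otherwise,}\end{cases}\qquad
\mathcal Hf(a)=\frac1a\int_0^af(b)\,db
\]
have norm at most $2$. All matrix norms are Euclidean operator norms.

\section{A transformation of the model}
\label{sec:runs}

Name the edges leaving $v$ as $e=(v,i)$ with $i\in[d]$. We call $i$ the \emph{letter} of $e$, and write $\tl(e)=v$ and $\hd(e)$ for its tail and head. For $v\ge2$, give $e$ a \emph{pointer} $U_e$, uniform on $[v-1]$, and a \emph{word} $\omega_e$, consisting of $X$ uniform letters. All these choices are independent. We obtain $G_n$ by letting $\hd(e)$ be the end of the directed walk from $U_e$ that is spelled by $\omega_e$. An edge is \emph{direct} if its word is empty. The \emph{pointer graph} has an arc from $\tl(e)$ to $U_e$ for each $e$. To \emph{reveal} an edge is to look at its pointer and word.

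\begin{definition}[Run]
The \emph{run} of $e=(v,i)$ is a sequence of states $(z,\sigma)$, where $z$ is a vertex and $\sigma$ is a word called the \emph{stack}. It starts at $(v,i)$ and stops when the stack is empty or $z=1$. From any other state $(z,j\sigma')$, it \emph{uses} the edge $f=(z,j)$ and moves to $(U_f,\omega_f\sigma')$. We write $R(e)$ for the set of edges used.
\end{definition}

The end of the walk from $z$ spelled by $\sigma$ does not change during a run, so the run stops at $\hd(e)$. The vertices of a run decrease, so the edges of $R(e)$ have tails in $(\hd(e),\tl(e)]$. When a run uses $f$, it goes on to copy the run of $f$ on top of $\sigma'$. Hence $R(f)\subseteq R(e)$ and, unless the root is reached, the run arrives at $(\hd(f),\sigma')$. Repeating this gives the following fact.
\begin{equation}
\label{eq:spell}
\parbox{0.85\textwidth}{If $\hd(e)\ne1$ and the run of $e$ is in state $(z,\sigma)$, then the directed path from $z$ spelled by $\sigma$ lies in $R(e)$ and ends at $\hd(e)$.}
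\end{equation}

A \emph{free run} follows the same rules but draws a new pointer and word at each step. A run behaves like a free run for as long as it uses unrevealed edges. Until a free run stops, its vertices form a \emph{descending chain}, which moves from $z$ to a uniform element of $[z-1]$. Its stack lengths form an independent random walk with steps distributed as $X-1$.

An edge is \emph{tame} if its run has at most $\ell^2$ steps, and a path is tame if all its edges are. The following lemma is proved in the appendix.

\begin{lemma}
\label{lem:good}
With probability $1-n^{-\omega(1)}$, every edge is tame and no vertex receives more than $\ell^2$ pointers.
\end{lemma}

In the rest of this section we fix $\lambda\ge1$ and $\theta\in[1/2,1]$ with $\varphi(\lambda)\le\theta$, and put
\[
\kappa(x,y)=\max\{x,y\}^{\theta-1}\min\{x,y\}^{-\theta}.
\]

\begin{lemma}
\label{lem:free}
Start a free run at $(a,\sigma)$, let $z<a$, and let $\sigma'$ be its stack at $z$ if it visits $z$. Then $\mathbb E\big[\lambda^{|\sigma'|};\ z\text{ is visited}\big]\le2\lambda^{|\sigma|}\kappa(a,z)$.
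\end{lemma}

\begin{proof}
The descending chain from $a$ visits each $s<a$ independently with probability $1/s$. Each step multiplies the mean of $\lambda^{\text{stack length}}$ by at most $\theta$. So the expectation is at most
\[
\lambda^{|\sigma|}\,\frac\theta z\prod_{s=z+1}^{a-1}\Big(1-\frac{1-\theta}{s}\Big)\le\frac{\lambda^{|\sigma|}}{z}\Big(\frac{z+1}{a}\Big)^{1-\theta}\le 2\lambda^{|\sigma|}\kappa(a,z).\qedhere
\]
\end{proof}

A \emph{configuration} is a set $D$ of edges with prescribed pointers and words, such that the runs of its edges use only edges of $D$. We also write $D$ for the event that these edges have the prescribed values. Let $n_1=\lceil n^{1/\log\ell}\rceil$. The next lemma shows that conditioning on a small configuration costs little.

\begin{lemma}
\label{lem:edge}
Let $D$ be a configuration, let $e\notin D$ have tail $y$, and let $x<y$. Let $Z$ be a set of at most $\ell^4$ vertices containing $x$, $y$ and all tails and pointers of $D$.

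(a) We have $\p{\hd(e)=x\mid D}\le\ell^9\kappa(x,y)$.

(b) Let $m$ be $|R(e)\setminus D|$ minus the number of vertices of the run of $e$ outside $Z$. If $x>n_1$, then $\mathbb E\big[n_1^{(m-1)/2};\ \hd(e)=x\mid D\big]\le\ell^9\kappa(x,y)$.
\end{lemma}

\begin{proof}
Let $n_0=\lceil4\ell^8\rceil$ and $Z'=Z\cup[n_0]$. If $y\le n_0$ then $\ell^9\kappa(x,y)\ge1$, so assume that $y>n_0$. An \emph{excursion} is a piece of the run that leaves a vertex of $Z\setminus[n_0]$ by an edge outside $D$, and ends at the next visit to $Z'$. It uses only unrevealed edges. Between two excursions the run performs complete runs of edges of $D$, so the stack at the start of an excursion is no longer than at the end of the previous one.

Suppose that $\hd(e)=x$ and that there are $k$ excursions, the $j$th going from $a_{j-1}$ to $z_j$. Then $a_0=y$, $z_k\in Z'$ and $z_k\ge x$. For $1\le j<k$ we have $a_j,z_j\in Z$ and $z_j\ge a_j>\max\{n_0,x\}$. By Lemma~\ref{lem:free}, applied $k$ times, any given such sequence of endpoints has probability at most
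\[
\lambda\prod_{j=1}^k2a_{j-1}^{\theta-1}z_j^{-\theta}\le\lambda2^k\kappa(x,y)\prod_{j=1}^{k-1}\frac1{a_j}.
\]
Summing over the endpoints, the probability that $\hd(e)=x$ with $k$ excursions is at most
\[
2\lambda|Z'|\,\kappa(x,y)\left(\frac{2\ell^8}{\max\{n_0,x\}}\right)^{k-1}.
\]
Since $|Z'|=O(\ell^8)$, summing over $k$ gives (a). If $x>n_1$, each excursion contributes one more new edge than new vertices, so $k=m$. As $2\ell^8/\sqrt{n_1}\le1/2$, part (b) follows in the same way.
\end{proof}

Let $P$ be a path of $G_n$ that avoids the root. Its \emph{diagram} $D(P)$ is the subgraph of $G_n$ formed by $P$ and the sets $R(e)$ for $e\in P$. The vertices of $D(P)$ are those visited by these runs, and $D(P)$ is connected by~\eqref{eq:spell}. The \emph{excess} $\ex(P)$ is the number of edges of $D(P)$, minus the number of its vertices, plus one. We call $P$ \emph{tree-like} if $\ex(P)=0$.

A \emph{potential path} is a sequence of distinct vertices $x_0,\dots,x_k$ together with distinct edges $e_1,\dots,e_k$, where $\tl(e_i)=\max\{x_{i-1},x_i\}$. It is \emph{present} if $\hd(e_i)=\min\{x_{i-1},x_i\}$ for all $i$. A given vertex sequence carries at most $d^k$ potential paths.

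\begin{lemma}
\label{lem:path}
(a) Let $F$ be a set of at most $\ell$ edges, and let $x_e<\tl(e)$ for $e\in F$. Let $D$ be a configuration, possibly empty, that has at most $\ell^3$ edges and is disjoint from $F$. Then
\[
\p{\text{each $e\in F$ is tame and has head $x_e$}\mid D}\le\prod_{e\in F}\ell^9\kappa(\tl(e),x_e).
\]

(b) If a potential path $P$ of length $k\le\ell$ avoids $[n_1]$, then
\[
\e{n_1^{\ex(P)/2};\ P\text{ is present and tame}}\le\prod_{i=1}^k\ell^9\kappa(x_{i-1},x_i).
\]
\end{lemma}

\begin{proof}
Reveal the runs in increasing order of tails, and stop if one is not tame. No edge is used by a run revealed before its own, so Lemma~\ref{lem:edge} applies at each stage. This gives (a). For (b), let $Z$ consist of the vertices of $P$ and of the runs revealed so far. The $k$ values of $m-1$ then add up to $\ex(P)$.
\end{proof}

\section{Counting tree-like paths}
\label{sec:count}

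Throughout this section we are in case (c) of Theorem~\ref{thm:general}.

The \emph{shape} $S$ of a tree-like path $P=x_0\dots x_k$ is its diagram, with the letters, pointers and words, and with $x_0,\dots,x_k$ marked, considered up to renaming the vertices. Its \emph{length} is $k$. Its \emph{weight} $w(S)$ is the product of the probabilities of its words. A \emph{labelling} of $S$ is an injective map from its vertices to $\{2,\dots,n\}$ that decreases along the pointers. A labelling is realized in $G_n$ with probability
\begin{equation}
\label{eq:label}
w(S)\prod_{f\in S}\frac1{\tl(f)-1}.
\end{equation}
Each vertex is identified by its place in a run, so a tree-like path realizes exactly one labelling of one shape.

The pointers of $S$ form a connected graph with as many vertices and edges as $S$, and hence a tree. The \emph{spine} is the path from $x_0$ to $x_k$ in this pointer tree. Let $s(S)$ be its length, and put $\Lambda_0=1$ and
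\[
\Lambda_k=\sum_{S\text{ of length }k}w(S)\,2^{s(S)}.
\]

\begin{lemma}
\label{lem:growth}
(a) In every shape, each pointer off the spine is directed away from the spine.

(b) Each $\Lambda_k$ is finite, and $\limsup_{k\to\infty}\Lambda_k^{1/k}=\nu$.
\end{lemma}

\begin{proof}
We first describe all shapes. Every vertex off $P$ is the tail of an edge of $S$. Counting edges shows that it is the tail of exactly one, and that the only edges with tails on $P$ are those of $P$.

\medskip\noindent\textbf{Bundles.}
The \emph{approach} of $e\in P$ is the part of its run up to its first visit to $P$ after the start. The stack at that moment is its \emph{terminal stack}. By~\eqref{eq:spell}, the terminal stack spells a directed subpath of $P$, possibly trivial, which ends at $\hd(e)$ and does not contain $e$. We say that $e$ \emph{covers} the edges of this subpath. The run of $e$ consists of its approach followed by the runs of the covered edges.

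A covered edge $f$ covers nothing. Indeed, the other edge of $P$ at $\hd(f)$ either leaves $\hd(f)$, or is the covering edge and has a larger tail than $f$. Also, $f$ is covered by only one edge, namely the first oppositely directed edge that we meet on following $P$ in the direction of $f$. Thus $P$ is a concatenation of \emph{bundles}, each consisting of an uncovered edge, its \emph{leader}, and the edges that the leader covers.

Read $P$ from $x_0$ to $x_k$. A bundle has type $\mathsf F_h$ if it consists of a forward leader followed by $h\ge0$ backward edges. The mirror image has type $\mathsf B_h$. The leader's approach goes from the first to the last vertex of an $\mathsf F$ bundle, and from the last to the first vertex of a $\mathsf B$ bundle. The approaches of the covered edges end at distinct interior vertices of the bundle.

Two approaches that meet off $P$ continue together and end at the same vertex. So the only approaches that can merge are those of the two leaders of an \emph{$\mathsf{FB}$ pair}, that is, an $\mathsf F$ bundle followed by a $\mathsf B$ bundle. Their terminal stacks $\sigma,\sigma'$ have no common first letter, since each is empty or starts with the letter of its own edge out of the junction. After merging, the two approaches pop and push the same letters. None of the letters pushed after merging can survive, as it would give $\sigma$ and $\sigma'$ a common first letter. Hence the stacks at the first common vertex are $\sigma_0\sigma$ and $\sigma_0\sigma'$ for some word $\sigma_0$, and the common part consists of $|\sigma_0|$ complete runs. The word $\sigma_0$ is empty when the approaches meet only at their end.

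Conversely, choose any sequence of bundle types, any letters for $P$ that differ on edges with a common tail, and any approaches as just described. The pointers then form a connected graph with one edge fewer than vertices. This is a tree, so it has a labelling for large $n$, and we obtain a shape. Different choices give different shapes.

\medskip\noindent\textbf{The spine.}
Joining the runs of $e_1,\dots,e_k$, each read forwards or backwards, gives a walk from $x_0$ to $x_k$ in the pointer tree. The spine consists of the pointers traversed an odd number of times. Those on the run of a covered edge, or on the common part of two approaches, are traversed twice. All others are traversed once.

A vertex that receives no pointer lies on $P$ and is the tail of a leader, so it is on the spine. If a pointer off the spine were directed towards the spine, then following pointers backwards from it would lead to such a vertex off the spine. This proves (a).

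\medskip\noindent\textbf{The generating function.}
Fix $\xi>1$. We sum $w(S)2^{s(S)}\xi^{-k}$ over all shapes. With a factor $2$ for each step, the approaches with a given terminal stack of length $h$ have total weight $\mu_hd^{-h}$, because the letters on the stack are uniform. Without these factors, the complete runs of an edge have total weight $\p{\tau<\infty}=1$. Therefore, summing over $\sigma_0$ according to its length $j$, the two leaders of a pair $\mathsf F_h\mathsf B_{h'}$ contribute
\[
\sum_{j\ge0}d^j\cdot\mu_{j+h}d^{-j-h}\cdot\mu_{j+h'}d^{-j-h'}=d^{-h-h'}\sum_{j\ge0}d^{-j}\mu_{j+h}\mu_{j+h'}.
\]

The letters of $P$ contribute $d$ for each edge, and $\chi=(d-1)/d$ for each vertex that is the tail of two edges of $P$. Such a vertex is a junction of two bundles. It occurs at every junction $\mathsf{BF}$, at $\mathsf F_h\mathsf F$ and $\mathsf B\mathsf B_h$ when $h\ge1$, and at $\mathsf F_h\mathsf B_{h'}$ when $h,h'\ge1$. So an $\mathsf F$ bundle followed by an $\mathsf F$ bundle, or a $\mathsf B$ bundle preceded by a $\mathsf B$ bundle, contributes $\mathcal U$, and an $\mathsf{FB}$ pair contributes $\mathcal V$, where
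\[
\mathcal U=\frac d\xi(\mu_0+\chi g_0),\qquad
\mathcal V=\frac{d^2}{\xi^2}\sum_{j\ge0}d^{-j}\big(\mu_j^2+2\mu_jg_j+\chi g_j^2\big).
\]
Before the first $\mathsf{FB}$ pair, between two consecutive pairs, and after the last, there is a string of $\mathsf B$ bundles followed by a string of $\mathsf F$ bundles. Between two consecutive pairs there is exactly one junction $\mathsf{BF}$. Up to a bounded factor from the two ends of $P$, we get
\[
\sum_{k\ge0}\Lambda_k\xi^{-k}\asymp\sum_{r\ge0}(\chi\mathcal V)^r\Big(\sum_{i\ge0}\mathcal U^i\Big)^{2r+2}.
\]
This is finite if and only if $\mathcal U+\sqrt{\chi\mathcal V}<1$. Since $\mathcal U+\sqrt{\chi\mathcal V}=\Psi(\xi)/\xi$, part (b) follows from Lemma~\ref{lem:mu}(a).
\end{proof}

Let $T_k(u,v)$ be the expected number of tree-like paths of length $k$ from $u$ to $v$, and let $T_0$ be the identity matrix.

\begin{lemma}
\label{lem:norm}
We have $\|T_k\|\le\Lambda_k$.
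\end{lemma}

\begin{proof}
Sum~\eqref{eq:label} over the labellings of $S$ with ends $u$ and $v$, dropping injectivity. By Lemma~\ref{lem:growth}(a), the vertices off the spine can be summed out from the leaves inwards, each giving a factor at most $1$. What remains is $w(S)$ times the $(u,v)$ entry of a product of $s(S)$ matrices, each equal to $M$ or its transpose. By Hardy's inequality, this product has norm at most $2^{s(S)}$.
\end{proof}

The next lemma shows that this bound has the right exponential order.

\begin{lemma}
\label{lem:many}
Let $1<\xi<\nu$ and $C>0$. There exist $L$ and a finite family of shapes of length $L$ such that, for large $n$, the expected number of paths of $G_n$ with a shape in this family is at least $C\xi^Ln$.
\end{lemma}

\begin{proof}
Let $\mathcal H_S$ be the product along the spine of $S$ of copies of $\mathcal H$ and $\mathcal H^*$, with $\mathcal H$ for each forward pointer. Divide the labels by $n$ and apply Fatou's lemma to the sum of~\eqref{eq:label}. By Lemma~\ref{lem:growth}(a), the expected number of paths of shape $S$ is at least $(w(S)\langle1,\mathcal H_S1\rangle-o(1))n$.

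Choose $\xi_1\in(\xi,\nu)$ and $k\ge1$ with $\Lambda_k\ge6\xi_1^k$. Choose a finite family $\mathcal S$ of shapes of length $k$ that carries at least half of the sum $\Lambda_k$, and is closed under reversing $P$ and under permuting the alphabet $[d]$. The operator $A=\sum_{S\in\mathcal S}w(S)\mathcal H_S$ is self-adjoint and preserves non-negativity.

Let $f(a)=a^{-1/2}$ for $a>\delta$ and $f(a)=0$ otherwise. For $a>\delta$ we have $\mathcal Hf(a)=2f(a)-2\sqrt\delta/a$, and for all $a$ we have $\mathcal H^*f(a)=2\max\{a,\delta\}^{-1/2}-2$. So as $\delta\to0$, the norms of $\mathcal Hf-2f$ and $\mathcal H^*f-2f$ stay bounded while $\|f\|\to\infty$. Hence $\langle f,\mathcal H_Sf\rangle/\|f\|^2\to2^{s(S)}$, and we may fix $\delta$ with $\|f\|\ge1$ and $\langle f,Af\rangle\ge2\xi_1^k\|f\|^2$. The spectral theorem and Jensen's inequality now give
\[
\langle1,A^{2j}1\rangle\ge\delta\langle f,A^{2j}f\rangle\ge\delta(2\xi_1^k)^{2j}.
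\]

Glue $2j$ members of $\mathcal S$ end to end. The result is a shape, unless at some junction two edges leave with the same letter. The weights multiply, and so do the operators $\mathcal H_S$. Permuting the alphabet of each piece at random shows that the valid sequences contribute at least a fraction $2^{-2j}$ of $\langle1,A^{2j}1\rangle$. With $L=2jk$, we have found a family with $\sum w(S)\langle1,\mathcal H_S1\rangle\ge\delta\xi_1^L$. This exceeds $2C\xi^L$ for large $j$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{The doubly logarithmic regime}

\begin{lemma}
\label{lem:typical}
Let $1/2<\gamma<1$ and $\eps\in(0,1)$, and put
\[
k_0=\left\lfloor\frac{2(1-\eps)\log\ell}{\log(\gamma/(1-\gamma))}\right\rfloor.
\]
For all distinct $u,v>n/2$ we have $\p{\dist(u,v)\le2k_0}\le\ell^{-3}$.
\end{lemma}

\begin{proof}
Choose $\theta\in(\gamma,1)$ so close to $\gamma$ that $\rho=\theta/(1-\theta)$ satisfies $\rho^{k_0/2}\le\ell^{1-\eps/2}$, and choose $\lambda\ge1$ with $\varphi(\lambda)\le\theta$. The \emph{age} of $x$ is $\lfloor\log(n/x)\rfloor$. At most $ne^{-a}$ vertices have age $a$, and if $x$ and $y$ have ages $a\le b$ then $\kappa(x,y)\le e^{1+(1-\theta)a+\theta b}/n$.

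For a path starting at $u$ or $v$, let $I_k$ and $J_k$ be the total increase and the total decrease of the age during the first $k$ steps. The starting age is $0$, so $J_k\le I_k$. By Lemma~\ref{lem:path}(a), the expected number of tame paths of length $k\le2k_0$ with a given start and a given sequence of ages is at most
\begin{equation}
\label{eq:ages}
(ed\ell^9)^k\exp\big(\theta J_k-(1-\theta)I_k\big).
\end{equation}
For paths from $u$ to $v$, this bound can be divided by $n$. Both $(ed\ell^9)^k$ and the number of age sequences are $\exp(O(\log^2\ell))$.

It follows that, with probability $1-\ell^{-\omega(1)}$, all edges are tame and all paths of length $k\le k_0$ from $u$ or $v$ satisfy $(1-\theta)I_k\le\theta J_k+\log^3\ell$. Assume this. A single step changes at most one of $I$ and $J$. So $J_{k-1}\le I_{k-2}$, and
\[
I_k\le\rho J_{k-1}+O(\log^3\ell)\le\rho I_{k-2}+O(\log^3\ell).
\]
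Thus $I_k=O(\rho^{k/2}\log^3\ell)=o(\ell)$ for $k\le k_0$. Splitting a path from $u$ to $v$ of length at most $2k_0$ into two halves, we see that its total decrease is at most $\ell/2$. By~\eqref{eq:ages}, the expected number of such tame paths is at most $n^{-1/2+o(1)}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:general}(a) and (b)]
Fix $\eps\in(0,1)$ and let $r=\lfloor(1-\eps)\log_d\ell\rfloor$. Split $(n/2,n]$ into nearly equal intervals $V_0,\dots,V_r$, listed from the largest labels to the smallest. Call $v\in V_0$ \emph{secluded} if it is the root of a complete $d$-ary tree of depth $r$ such that
\begin{itemize}
\item the tree consists of direct edges, and its $i$th level lies in $V_i$;
\item no edge outside the tree has its pointer at an internal vertex of the tree.
\end{itemize}
No other run can enter the internal vertices, so they are incident only with edges of the tree. If two such trees share an internal vertex, then they share its parent, and hence their root. So distinct secluded vertices have disjoint sets of internal vertices.

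Let $b\le2\ell^{1-\eps}$ be the number of vertices in such a tree, and let $Y$ be the number of secluded vertices. Then
\[
\e{Y}\ge|V_0|\left(\frac{\zeta}{3(r+1)}\right)^b\left(1-\frac{2b}{n}\right)^{dn}=n^{1-o(1)}.
\]
Changing the pointer and word of one edge destroys at most two trees: one in which its tail is internal, and one in which its new pointer is internal. By the Efron--Stein inequality, $\Var Y=O(n)$. So a.a.s.\ $Y\sim\e Y$. Any two secluded vertices are at distance at least $2r$, which proves (a).

For (b), condition on two given vertex-disjoint trees having the two properties above. The other edges remain independent, and their pointers are uniform among the earlier non-internal vertices. Deleting the internal vertices therefore leaves a copy of $G_{n'}$ with $n'\ge n-2b$, in which the leaves have labels above $n'/2$. Let $k_0$ be as in Lemma~\ref{lem:typical} for $n'$. With conditional probability $1-O(b^2\ell^{-3})=1-o(1)$, every leaf of one tree is at distance more than $2k_0$ from every leaf of the other in this copy. The two roots are then at distance more than $2r+2k_0$ in $G_n$.

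So the expected number of pairs of secluded vertices with disjoint trees and distance at most $2r+2k_0$ is $o(\e{Y^2})=o(\e Y^2)$. By Lemma~\ref{lem:good}, a.a.s.\ at most $b\ell^2Y$ pairs have trees that share a leaf. Hence a.a.s.\ some pair is at distance more than $2r+2k_0$.
\end{proof}

\subsection{The logarithmic regime}

We now assume case (c) and take $\theta=1/2$, so that $\kappa(x,y)=(xy)^{-1/2}$.

\begin{lemma}
\label{lem:cut}
If a path $P$ has excess $c$, then there is a set $F$ of at most $2c(c+2)$ edges of $P$ with the following property. The components of $P-F$ are tree-like, and their diagrams are pairwise disjoint and contain no edge of $F$.
\end{lemma}

\begin{proof}
For each vertex of $D(P)$ off $P$, choose an edge of $D(P)$ leaving it. Together with $P$, these edges form a spanning tree $T$ of $D(P)$. Call the other $c$ edges \emph{extra}, and let $F$ be the set of edges of $P$ whose runs use an extra edge. If $e\in P-F$, then $R(e)$ contains no extra edge and hence no edge of $F$. So the diagrams of the components of $P-F$ lie in different components of $T-F$, and the property holds.

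It remains to bound $|F|$. For an extra edge $f$, let $x_f$ be the first vertex of $P$ on the directed path in $T$ that starts at $\hd(f)$. At most two maximal directed subpaths of $P$ start at $x_f$, where we allow a trivial subpath. This gives at most $2c$ subpaths in all. If $e\in F$, then by~\eqref{eq:spell} some directed path in $D(P)$ starts with an extra edge and ends at $\hd(e)$. Considering its last extra edge shows that $\hd(e)$ lies on one of our subpaths.

Fix one of these subpaths, $Q$. At most two edges of $P$ outside $Q$ have their heads on $Q$. The intervals $(\hd(e),\tl(e)]$ for $e\in Q$ are disjoint, so each extra edge lies in $R(e)$ for at most one $e\in Q$. Thus $Q$ accounts for at most $c+2$ edges of $F$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}(c)]
Fix $\xi>\nu$ and $\eps\in(0,1)$. Let $A_k(u,v)$ be the expected number of tame paths of length $k$ from $u$ to $v$ that avoid $[n_1]$. Let $K$ be the matrix with entries $d\ell^9(xy)^{-1/2}$, so that $\|K\|\le\ell^{11}$. We first show that
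\begin{equation}
\label{eq:Ak}
\|A_k\|\le n^{o(1)}\xi^k\qquad\text{uniformly for }k\le\ell.
\end{equation}

Let $c_0=\log^3\ell$. By Lemma~\ref{lem:path}(b), the paths of excess above $c_0$ contribute at most $n_1^{-c_0/2}K^k$ entrywise. This matrix has norm at most $\exp(-\frac12\ell\log^2\ell+11\ell\log\ell)\le1$.

For the other paths, take $F$ from Lemma~\ref{lem:cut}, with $|F|=j=O(\log^6\ell)$. Fix a potential path and the set $F$, and sum over the possible diagrams of the components of $P-F$. These are disjoint configurations, so their probabilities multiply. Given their union, Lemma~\ref{lem:path}(a) applies to $F$. Summing over the potential paths with $F$ in given positions, we obtain the entrywise bound
\[
T_{k_0}KT_{k_1}K\cdots KT_{k_j},\qquad k_0+\dots+k_j=k-j.
\]
By Lemmas~\ref{lem:growth} and~\ref{lem:norm}, $\|T_i\|=O(\xi^i)$, so this product has norm at most $\ell^{O(j+1)}\xi^k$. There are at most $\ell^j$ choices for the positions of $F$. Since $\exp(O(\log^7\ell))=n^{o(1)}$, we have proved~\eqref{eq:Ak}.

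Let $r=\lfloor(1-\eps)\ell/(2\log\xi)\rfloor$, and note that $2r\le\ell$ as $\nu\ge4$. By~\eqref{eq:Ak}, the expected number of tame paths of length at most $2r$ that avoid $[n_1]$ is at most $n^{1+o(1)}\xi^{2r}=o(n^2)$.

Next consider a tame path of length $k\le r$ that meets $[n_1]$ only in its last vertex. Its last edge has its head in $[n_1]$, so it is not used by the runs of the other edges. By Lemma~\ref{lem:path}(a), the expected numbers of such paths are bounded by the entries of $A_{k-1}K$ in the first $n_1$ columns. These entries sum to at most $\sqrt{nn_1}\,\|A_{k-1}K\|\le n^{1-\eps/2+o(1)}$.

With Lemma~\ref{lem:good}, it follows that a.a.s.\ only $o(n)$ vertices are within distance $r$ of $[n_1]$. A path of length at most $2r$ that meets $[n_1]$ has one of these as an end. So a.a.s.\ all but $o(n^2)$ pairs of vertices are at distance more than $2r$. Now let $\xi\to\nu$ and $\eps\to0$.
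\end{proof}

\section{Upper bounds}
\label{sec:upper}

In each regime we find a large set of vertices that are close to each other, and then show that every vertex is close to this set. We often use the following observation. Let $S$ and $S'$ be sets of vertices, and take $b$ later vertices whose edges are unrevealed. By considering direct edges, we get
\begin{equation}
\label{eq:link}
\p{\text{none of the $b$ vertices is adjacent to both $S$ and $S'$}}\le e^{-b\zeta^2|S||S'|/n^2}.
\end{equation}

\begin{lemma}
\label{lem:reach}
Fix $\alpha>0$. Let $W\subseteq[n/2]$ be determined by the pointers and words of the edges with tails in $[n/2]$, and suppose that a.a.s.\ $|W|\ge n\ell^{-\alpha}$. Then a.a.s.\ every vertex of $G_n$ is within distance $(1+2\alpha)\log_d\ell+O(1)$ of $W$.
\end{lemma}

\begin{proof}
Let $J=\lceil2+2\alpha\rceil$ and $c=\zeta/(2J+4)$, and fix $0<\delta<c/8$. Call a vertex \emph{old} if it lies in $[n^\delta]$.

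We treat an old vertex $u$ first. Put $m_i=n^{i/(J+2)}$ and $S_0=\{u\}$. For $1\le i\le J$, let $S_i$ be the set of vertices in $(m_i,m_{i+1}]$ whose first edge is direct and points into $S_{i-1}$. Given $S_{i-1}\ne\emptyset$, the size of $S_i$ is a sum of independent indicators with mean at least $c\ell|S_{i-1}|$. It is below half its mean with probability at most $n^{-c/8}$. So a.a.s.\ $|S_J|\ge\ell^{1+2\alpha}$ for every old $u$. Applying~\eqref{eq:link} to $S_J$, $W$ and the vertices above $n/2$, we find that a.a.s.\ every old vertex is within distance $J+2$ of $W$.

Now fix any vertex $v$, and let $k=\lceil3/\delta\rceil$ and $r=\lceil(1+2\alpha)\log_d\ell\rceil$. We explore from $v$ by revealing runs step by step. We halt if we reach an old vertex, in which case $v$ is within distance $k+r$ of an old vertex. We also halt if a run is not tame, which a.a.s.\ never happens.

First reveal the runs of $(v_i,1)$ for $0\le i<k$, where $v_0=v$ and $v_{i+1}=\hd(v_i,1)$. Then make one \emph{trial} for each $i<k$. In it we reveal the run of $(v_i,2)$, then the runs of all edges leaving its head, and so on for $r$ further generations. The trial \emph{fails}, and is abandoned at once, if a step lands on a previously visited vertex.

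By this rule, every step uses an unrevealed edge whose tail is not old. The whole exploration has $\ell^{O(1)}$ steps. So each trial fails with conditional probability at most $\ell^{O(1)}n^{-\delta}\le n^{-\delta/2}$, and all trials fail with probability $o(1/n)$.

A completed trial ends with $d^r$ distinct heads within distance $k+r$ of $v$. The first step of each run lands in $[n/2]$ with conditional probability at least $1/2$. By Azuma's inequality, the probability that some trial is completed with fewer than $d^r/4$ of these heads in $[n/2]$ is $o(1/n)$.

Suppose then that we have such a set $S\subseteq[n/2]$ of at least $d^r/4$ heads. Reveal all edges with tails in $[n/2]$, which determines $W$. At least $n/3$ vertices above $n/2$ still have no revealed edge. If $|W|\ge n\ell^{-\alpha}$, then by~\eqref{eq:link} one of them is adjacent to both $S$ and $W$, except with probability $\exp(-\Omega(\ell^{1+\alpha}))=o(1/n)$. A union bound over $v$ completes the proof.
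\end{proof}

\subsection{The doubly logarithmic regime}

Assume that $\gamma>1/2$. Fix $1/2<\eta<\eta'<\gamma$, and put $\rho=\eta/(1-\eta)$, $\rho'=\eta'/(1-\eta')$ and $N=\lfloor n/6\rfloor$. Let $\pi_m$ be the law, given $G_m$, of the head of an edge leaving $m+1$. Then $m\pi_m(v)$ is the sum, over all starting vertices in $[m]$, of the probability that the walk ends at $v$. This is non-decreasing in $m$, so
\begin{equation}
\label{eq:mono}
\pi_m(v)\ge\pi_N(v)/7\qquad\text{for }v\le N\le m\le n.
\end{equation}
Define $\mathcal C(u)=\{v\in[N]:\pi_N(v)\ge u/N\}$.

\begin{lemma}
\label{lem:mass}
Fix $\alpha>0$. Uniformly for $\ell^{\alpha/2}\le u\le N^\eta$, with probability $1-n^{-\Omega(1)}$ we have $\pi_N(\mathcal C(u))\ge u^{-1/\rho'}$.
\end{lemma}

\begin{proof}
Let $s=\lceil Nu^{-1/\eta'}\rceil$, $t=\log(N/s)$ and $\delta=1-\eta/\eta'$. Then $s\ge N^\delta$ and $t\to\infty$. Put $Y=\pi_N([s])$, so that $\e Y$ is the probability that a free run from $N+1$, started with one letter, reaches $[s]$.

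Let $j=\lfloor\gamma t\rfloor$. If $j$ numbers have a non-negative sum, then some cyclic shift of them has all partial sums non-negative. So~\eqref{eq:chernoff} gives $\p{\tau>j}\ge\gamma^je^{-o(j)}$. After $j+1$ steps, the descending chain is at most $1+NV_1\cdots V_{j+1}$, where the $V_i$ are independent and uniform on $(0,1)$. It is therefore in $[s]$ with probability at least $\p{\operatorname{Poisson}(t)\le j}$. Hence
\[
\e Y\ge\gamma^je^{-o(j)}\,e^{-t}\,t^j/j!=e^{-(1-\gamma)t-o(t)}.
\]

The second moment $\e{Y^2}$ is the probability that the runs of $(N+1,1)$ and $(N+1,2)$ both reach $[s]$. Reveal the first run. The second behaves like a free run until it lands on a vertex of the first. Apply Lemma~\ref{lem:free} with $\theta=\min\{1,\gamma+\delta/4\}$. If the first run is tame, a free run lands on one of its vertices above $s$ with probability $O(\ell^2e^{-(1-\theta)t}/s)$. So
\[
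\Var Y\le\e Y\cdot O\big(\ell^2e^{-(1-\theta)t}/s\big)+n^{-\omega(1)}\le n^{-\delta/2}\,\e Y^2.
\]
By Chebyshev's inequality, with probability $1-O(n^{-\delta/2})$ we have
\[
Y\ge\e Y/2\ge3(s/N)^{1-\eta'}\ge3u^{-1/\rho'}.
\]
The vertices of $[s]$ outside $\mathcal C(u)$ have total mass at most $su/N\le2u^{-1/\rho'}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:general}(a) and (b)]
Fix $\alpha>0$. Let $u_0=\ell^{\alpha/2}$ and $u_{j+1}=\min\{u_j^\rho,N^\eta\}$. Let $J$ be the first index with $u_J=N^\eta$, so that $J\le\log\ell/\log\rho+1$. Condition on $G_N$ satisfying the conclusion of Lemma~\ref{lem:mass} for all of $u_0,\dots,u_J$, as it does a.a.s.

Split $(N,2N]$ into $J$ nearly equal intervals. Starting at a given vertex of $\mathcal C(u_0)$, we climb as follows. When at $v\in\mathcal C(u_j)$, we search the $(j+1)$st interval for a vertex adjacent to both $v$ and $\mathcal C(u_{j+1})$, and move through it to $\mathcal C(u_{j+1})$. By~\eqref{eq:mono}, the search fails with conditional probability at most
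\[
\exp\left(-\left\lfloor\frac NJ\right\rfloor\frac{u_j}{7N}\cdot\frac{u_{j+1}^{-1/\rho'}}{7}\right)\le\exp\left(-\Omega\big(u_0^{1-\rho/\rho'}/J\big)\right)=o(1/J).
\]
Let $\mathcal C^*$ be the set of vertices of $\mathcal C(u_0)$ within distance $2J$ of $\mathcal C(u_J)$ in $G_{2N}$. Each vertex of $\mathcal C(u_0)$ is in $\mathcal C^*$ with probability $1-o(1)$. By Markov's inequality, a.a.s.\ $\pi_N(\mathcal C^*)\ge\pi_N(\mathcal C(u_0))/2\ge1/(2u_0)$.

Let $W$ be the set of vertices in $(2N,3N]$ whose first edge ends in $\mathcal C^*$. By~\eqref{eq:mono} and the Chernoff bound, a.a.s.\ $|W|\ge n\ell^{-\alpha}$. Again by~\eqref{eq:mono}, two given vertices of $\mathcal C(u_J)$ have no common neighbour with probability at most $\exp(-\Omega(n^{2\eta-1}))$. So a.a.s.\ any two vertices of $W$ are at distance at most $4J+4$. By Lemma~\ref{lem:reach}, the diameter is a.a.s.\ at most
\[
\left(\frac{2+4\alpha}{\log d}+\frac4{\log\rho}\right)\log\ell+O(1).
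\]
Let $\alpha\to0$ and $\eta\to\gamma$. If $\gamma=1$ then $\rho\to\infty$.
\end{proof}

\subsection{The logarithmic regime}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}(c)]
Fix $1<\xi<\nu$ and $\eps\in(0,1/4)$, and let $N=\lfloor n/4\rfloor$. By Lemma~\ref{lem:many}, there is a finite family of shapes of some length $L$ for which the number $Y$ of paths of $G_N$ with these shapes satisfies
\[
\e Y\ge64bN/\zeta^2,\qquad\text{where }b=\xi^{L+2}.
\]
Let $\Gamma$ be the set of ordered pairs of ends of these paths.

\medskip\noindent\textbf{The size of $\Gamma$.}
On the event of Lemma~\ref{lem:good}, each vertex lies in the diagrams of at most $\ell^{O(1)}$ of our paths. Labellings that share no edge are realized independently. Hence $\Var Y\le n\ell^{O(1)}$, and a.a.s.\ $Y\sim\e Y$.

If two of our paths have the same ends, then the union of their diagrams is connected and contains a cycle. It thus has at least as many edges as vertices, so its pointers also contain a cycle, of bounded length. The expected number of pointers between $x$ and $y$ is at most $2d(xy)^{-1/2}$, so the expected number of cycles of length $j$ in the pointer graph is at most $(2d(1+\ell))^j$. Therefore a.a.s.\ only $\ell^{O(1)}$ of our paths have the same ends as another. So a.a.s.\ $|\Gamma|\ge32bN/\zeta^2$, and each vertex is in at most $\ell^{O(1)}$ pairs of $\Gamma$.

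\medskip\noindent\textbf{Growth of neighbourhoods.}
Call $t\in(N,2N]$ a \emph{link} if its first two edges are direct and their heads $x_t,y_t$ lie in $[N]$. Reveal all edges of $G_N$, the set of links, and the vertices $x_t$. The vertices $y_t$ remain independent and uniform on $[N]$. For $y\in[N]$, let $A(y)$ be the set of links $t$ with $(y,x_t)\in\Gamma$. Every member of $A(y_t)$ is within distance $L+2$ of $t$.

Given $\Gamma$ as above, $\sum_y|A(y)|$ is a sum of $N$ independent terms, one for each $t\in(N,2N]$. Each term is at most $\ell^{O(1)}$, and the mean of the sum is at least $\zeta^2|\Gamma|/4\ge8bN$. So a.a.s.\ the revealed data have the following properties, for some $\Delta=\ell^{O(1)}$:
\begin{itemize}
\item there are $\Omega(n)$ links, and $\sum_y|A(y)|\ge4bN$;
\item each $A(y)$ has at most $\Delta$ members, and each link lies in at most $\Delta$ of these sets.
\end{itemize}

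Divide the links into groups of size $m=\lceil\Delta^2\ell^2\rceil$, discarding any remainder. From a given group perform a breadth-first search, in which processing $t$ means revealing $y_t$ and adding the new members of $A(y_t)$. While at most $n^{3/4}$ links have been found, each processed link adds at most $\Delta$ new ones, and their conditional mean number is at least $4b-\Delta n^{3/4}/N\ge2b$. By Azuma's inequality, a generation of size $g\ge m$ is followed by one of size at least $bg$, or the total passes $n^{3/4}$, except with probability $e^{-\ell^2/2}$.

Let $j=\lceil(1/2+\eps)\ell/\log b\rceil$. It follows that a.a.s.\ the search from every group finds at least $n^{1/2+\eps}$ links within $j$ generations. Let $W$ be the set of vertices whose ball of radius $j(L+2)$ in $G_{2N}$ has at least $n^{1/2+\eps}/m$ vertices. Then $W$ meets every group, so $|W|\ge n\ell^{-O(1)}$.

\medskip\noindent\textbf{Joining the balls.}
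Apply~\eqref{eq:link} to two of these balls and the vertices above $2N$. The failure probability is $\exp(-\Omega(n^{2\eps}/m^2))$. So a.a.s.\ any two vertices of $W$ are at distance at most
\[
2j(L+2)+2=(1+2\eps)\frac{\ell}{\log\xi}+O(1).
\]
By Lemma~\ref{lem:reach}, a.a.s.\ every vertex is within distance $O(\log\ell)$ of $W$. Let $\eps\to0$ and $\xi\to\nu$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

In case (c), our lower bound holds for almost all pairs of vertices. So the distance between two random vertices is also a.a.s.\ asymptotic to $\log n/\log\nu$.

The transition at $p_c$ differs from the one in preferential attachment. There $\nu\to\infty$ as $\delta\downarrow0$, whereas for random surfers $\nu$ is finite at $p_c$ itself. It would be interesting to know how the diameter behaves when $p=p(n)$ tends to $p_c$ from below. The lower-order terms are also open in all three regimes. Finally, Theorem~\ref{thm:general} does not treat the uniform law on $\{0,1\}$, for which the result of~\cite{BR} on a closely related model suggests the value $\log n/\log\log n$.

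\section*{Appendix: deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mu}]
(a) Since $\varphi(1)=1$, continuity gives $\lambda>1$ with $\varphi(\lambda)=1/2$. Then $\p{\tau>m}\le\e{\lambda^{H_m-1}}=2^{-m}$, so $\tau$ is almost surely finite. Let $\widetilde{\mathbb P}$ be the law under which the $X_i$ are independent and take the value $j$ with probability $2\lambda^{j-1}\p{X=j}$. Then
\[
\mu_h=\lambda^{1-h}\sum_{m\ge1}\widetilde{\mathbb P}[\tau\ge m,\ H_m=h].
\]
For $h=0$ the sum is at most $1$. For $h\ge1$, reversing the order of the first $m$ steps shows that the sum is the expected number of $m\ge1$ with $H_m=\max_{i\le m}H_i=h$. Such a time is the last one if the next $X_i$ is at least $2$. If $X\le1$ almost surely, it is the last one if the next $X_i$ is $0$. In either case this has a positive probability that does not depend on $h$, so $(\mu_h)$ is bounded.

It follows that $\Psi$ is finite, continuous and non-increasing on $(1,\infty)$. Also $\Psi\ge d\mu_0=d\,\e{2^\tau}\ge2d$. The remaining claims follow.

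(b) Let $N(m,h)$ be the number of sequences $1=H_0,H_1,\dots,H_m=h$ with all steps at least $-1$ and with $H_1,\dots,H_{m-1}\ge1$. Each has probability $p^mq^{m+h-1}$. We have $N(1,h)=1$ and $N(m,h)=\sum_{j=1}^{h+1}N(m-1,j)$ for $m\ge2$. The Catalan series $C=C(z)=2/(1+\sqrt{1-4z})$ satisfies $C=1+zC^2$, and hence
\[
C^{h+1}=1+z\sum_{j=1}^{h+1}C^{j+1}.
\]
So the coefficient of $z^{m-1}$ in $C^{h+1}$ is $N(m,h)$. For $p\ge p_c$ we have $2pq\le1/4$, and therefore $\mu_h=2pq^hC(2pq)^{h+1}=2ps_p(qs_p)^h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Each step of a descending chain at least halves the mean of $z-1$, where $z$ is its position. So a given run has more than $j$ steps with probability at most $n2^{-j}$. The number of pointers received by a given vertex is a sum of independent indicators with mean at most $d(1+\ell)$. By the Chernoff bound, it exceeds $\ell^2$ with probability $\exp(-\Omega(\ell^2))$. The lemma follows by a union bound.
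\end{proof}

\end{document}
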